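\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\aff}{\mathbb A}
\newcommand{\ff}{\mathbb F}
\newcommand{\bigo}{\operatorname{O}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Geometric nilpotence and polynomial traps]
{Geometrically nilpotent subvarieties and polynomial traps over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two questions of Borisov about subvarieties all of whose
points over~$\overline{\ff}_p$ are eventually sent to one fixed point
by a polynomial map. A quadratic map of the plane, defined
over~$\mathbb Z$, is shown to have such a curve modulo every prime,
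although no iterate contracts the curve. In three variables such
subvarieties can form infinitely many grand orbits. We also construct
dominant maps over~$\mathbb Z$ which, over every finite field, send all
but a polynomially small proportion of the points to the origin.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A point~$z$ is \emph{trapped} by a polynomial
map~$T\colon\aff^N\to\aff^N$ with~$T(0)=0$ if~$T^j(z)=0$ for
some~$j\ge0$. A closed subvariety~$Y$, possibly reducible, is
\emph{nilpotent} if a single iterate of~$T$ sends all of~$Y$ to~$0$.
Over an uncountable algebraically closed field, a subvariety consisting
of trapped points is nilpotent, because an irreducible variety is not a
countable union of proper closed subsets. This argument fails
over~$k=\overline{\ff}_p$, and Borisov~\cite{borisovnilpotent}
calls~$Y$ \emph{geometrically nilpotent} if every point of~$Y(k)$ is
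trapped.

Borisov and Sapir~\cite{borisovsapir} proved that the periodic points of
a dominant polynomial map over~$k$ are Zariski dense, so the whole space
is never geometrically nilpotent for such a map. Proper subvarieties
behave differently: there are maps in more than two variables having
geometrically nilpotent subvarieties that are not
nilpotent~\cite{borisovnilpotent}. The following questions are raised
in that paper.
\begin{enumerate}
\item[(A)] Is there a polynomial map in two variables, over some finite
field, with a geometrically nilpotent subvariety that is not nilpotent?
\item[(B)] Does every map~$T$ have a geometrically nilpotent
subvariety~$Y$ such that each geometrically nilpotent subvariety lies
in~$T^{-i}(T^m(Y))$ for some~$i$ and~$m$?
\end{enumerate}
In connection with~(A), Borisov describes it as ``very unlikely'' that
one integer map in two variables could have such a subvariety modulo
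every prime.

We settle both questions. Theorem~\ref{plane} shows that for
\[
T(x,y)=(xy,\;xy+x)
\]
the line~$x=y$ is geometrically nilpotent and not nilpotent modulo
every prime. Thus the answer to~(A) is yes, even in the stronger form.
Neither the number of variables nor the degree can be lowered.

The answer to~(B) is no. In Theorem~\ref{threespace} we find all the
geometrically nilpotent surfaces of an explicit map in three variables.
Apart from the coordinate planes they are indexed by~$\mathbb Z[1/p]$,
and the map adds~$1$ to the index of each surface that it does not
contract, so there are infinitely many grand orbits. These surfaces
come from~$p$th roots, which might suggest that~(B) fails only because
of inseparability. However, Theorem~\ref{fourspace} gives a
counterexample in four variables in which one family of surfaces,
defined over~$\mathbb Z$, serves for all primes.

The last result concerns the number of trapped points.
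In~\cite{borisoviterations} Borisov constructed dominant integer maps,
such as~$(x^2y,x^2y+xy^2)$, which trap every point over every prime
field. This map traps only a small proportion of the points over a
large extension of~$\ff_p$ (see Example~\ref{oldtraps}), and
by~\cite{borisovsapir} no dominant map can trap every point over every
finite field. Theorem~\ref{universal} shows that one can come close.
For each~$\kappa>0$ there is an integer map in some number~$N$ of
variables, dominant modulo every prime, with
\[
\left\vert\{z\in\ff_q^N\colon z\mbox{ is not trapped}\}\right\vert
=\bigo(q^{N-\kappa})
\]
for all prime powers~$q$. The same bound then holds for the number of
periodic points. For earlier work on the scarcity of periodic points,
see Juul, Kurlberg, Madhu and Tucker~\cite{jkmt} and
Garton~\cite{garton}. Those papers concern finite maps of the line,
while ours contract hypersurfaces, so the results do not overlap.

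Throughout,~$p$ is a prime,~$k=\overline{\ff}_p$, and varieties are
identified with their sets of~$k$-points. Implied constants never
depend on~$p$ or~$q$, and~$\mathbb N_0=\{0,1,2,\dots\}$.

\section{Trapped points}

We use two ways of forcing a point to be trapped. The first relies only
on the finiteness of orbits.

\begin{lemma}\label{injective}
Let~$T$ be a polynomial map over~$k$ with~$T(0)=0$. Suppose that~$T$ is
injective on a set~$W\subset k^N$, and that every point outside~$W$ is
trapped. Then every point outside~$T(W)$ is trapped.
\end{lemma}

\begin{proof}
If~$z$ is not trapped, then its forward orbit lies in~$W$. The orbit is
finite, since some finite field contains the coordinates of~$z$ and the
coefficients of~$T$. An injective self-map of a finite set is onto,
so~$z\in T(W)$.
\end{proof}

The second turns the event that an orbit meets a hypersurface into the
event that a point is trapped, at the cost of one more variable. It is
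the device behind the traps in~\cite{borisoviterations}.
Let~$h\in\mathbb Z[z_1,\dots,z_n]$ be non-zero modulo every prime, and
let
\[
\phi=(\phi_1,\dots,\phi_n),\qquad\phi_i\in\mathbb Z[z_1,\dots,z_n,1/h].
\]
Choose~$e\ge1$ so that each~$h^{e-1}\phi_i$ is a polynomial
over~$\mathbb Z$, and then choose~$d$ larger than the degrees of~$h^e$
and of all the~$h^e\phi_i$.

\begin{definition}\label{definelift}
A \emph{lift} of~$(\phi,h)$ is a map of~$\aff^{n+1}$ of the form
\[
T(w,u)=w^d\,h(u/w)^e\,\bigl(1,\phi(u/w)\bigr),
\]
where~$u=(u_1,\dots,u_n)$ and~$d,e$ are as above.
\end{definition}

\begin{lemma}\label{lift}
A lift~$T$ is a polynomial map over~$\mathbb Z$. Over any field it
sends the hyperplane~$w=0$ to~$0$, and for~$w\neq0$ the point~$(w,wz)$
is trapped if and only if the forward orbit of~$z$ under~$\phi$ reaches
the hypersurface~$h=0$. If~$\phi$ is dominant modulo~$p$, then so
is~$T$.
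\end{lemma}

\begin{proof}
By the choice of~$d$, the coordinates of~$T$ are polynomials divisible
by~$w$. By the choice of~$e$, they vanish at~$(w,wz)$ if~$h(z)=0$.
If~$wh(z)\neq0$, then
\begin{equation}\label{liftformula}
T(w,wz)=(w',w'\phi(z)),\qquad w'=w^dh(z)^e\neq0.
\end{equation}
This gives the criterion for trapping. For fixed~$z$
with~$h(z)\neq0$, the number~$w'$ takes every value in~$k^*$ as~$w$
varies, which gives the last statement.
\end{proof}

\section{Geometric nilpotence and traps}

The first result answers Question~(A).

\begin{theorem}\label{plane}
Let~$T(x,y)=(xy,xy+x)$. Modulo every prime,~$T$ is birational and the
line~$x=y$ is geometrically nilpotent but not nilpotent.

Moreover, if~$R$ is any finite commutative ring and~$a\in R$,
then~$T^j(a,a)=(0,0)$ for all large~$j$.
\end{theorem}

Turning to Question~(B), we say that~$Y$ \emph{absorbs}~$Z$ if
\[
T^i(Z)\subset\overline{T^m(Y)}\quad\mbox{for some }i,m\in\mathbb N_0,
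\]
where the bar denotes Zariski closure. A subvariety~$Y$ as in~(B) would
absorb every geometrically nilpotent subvariety. Taking~$Z=\{0\}$
in~(B) shows that~$Y$ would contain a trapped point, so it makes no
difference if the definition of geometric nilpotence allows other fixed
points in place of the origin.

For~$n\ge2$ define~$T_n\colon\aff^{n+1}\to\aff^{n+1}$ by
\begin{equation}\label{definetn}
T_n(w,u)=wu_1\cdots u_n(u_n-w)\,
\bigl(w^2,\,wu_1,\,u_1u_2,\,\dots,\,u_{n-1}u_n\bigr).
\end{equation}
For~$r=b/p^e\in\mathbb Z[1/p]$, written in lowest terms, put
\[
Z_r=\overline{\{(w,ws^{p^e},ws^b)\colon w,s\in k^*\}}\subset\aff^3.
\]

\begin{theorem}\label{threespace}
For every prime~$p$, the map~$T_2$ is dominant over~$k$ and has the
following properties.
\begin{enumerate}
\item Its irreducible geometrically nilpotent surfaces are exactly the
three coordinate planes and the surfaces~$Z_r$
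with~$r\in\mathbb Z[1/p]$.
\item The surface~$Z_r$ is nilpotent if and only
if~$-r\in\mathbb N_0$.
\item A geometrically nilpotent subvariety absorbs only finitely many
of the surfaces~$Z_{1/p^e}$,~$e\ge1$.
\end{enumerate}
In particular, Question~{\rm(B)} has a negative answer in every
positive characteristic.
\end{theorem}

With one more variable, the subvarieties can be chosen independently of
the characteristic.

\begin{theorem}\label{fourspace}
For each integer~$A\ge2$, let
\[
X_A=\overline{\{(w,\,ws^{2A(A+1)},\,ws^{A^2+3A+1},\,ws)\colon
w,s\in k^*\}}\subset\aff^4.
\]
For every prime~$p$, the map~$T_3$ is dominant over~$k$, each~$X_A$ is
geometrically nilpotent but not nilpotent for~$T_3$, and a
geometrically nilpotent subvariety absorbs only finitely many of
the~$X_A$.
\end{theorem}

Finally, a single map can trap almost all points over all finite
fields.

\begin{theorem}\label{universal}
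Let~$r\ge1$ be an integer and let~$N=20r+1$. There is a polynomial
map~$T\colon\aff^N\to\aff^N$ over~$\mathbb Z$, fixing~$0$ and dominant
modulo every prime, and a constant~$C_r$, such that
\[
\left\vert\{z\in\ff_q^N\colon z\mbox{ is not trapped}\}\right\vert
\le C_r\,q^{N-r/10}
\]
for every prime power~$q$.
\end{theorem}

\begin{remark}
(1) The dimension and degree in Theorem~\ref{plane} are minimal. In one
variable a proper subvariety is finite, and the whole line is not
geometrically nilpotent for a non-constant map by~\cite{borisovsapir}.
For a linear map of~$\aff^N$, every trapped point lies in~$\ker T^N$.

\noindent(2) The numbers~$20$ and~$1/10$ in Theorem~\ref{universal}
have not been optimized.

\noindent(3) We do not know whether~(B) holds for maps in two
variables.
\end{remark}

\section{Examples}

\begin{example}
Over~$\ff_5$, with~$(x,y)$ abbreviated to~$xy$, the non-zero diagonal
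points have the following orbits under the map of Theorem~\ref{plane}.
\begin{align*}
&11\mapsto12\mapsto23\mapsto13\mapsto34\mapsto20\mapsto02\mapsto00,\\
&22\mapsto41\mapsto43\mapsto21\mapsto24\mapsto30\mapsto03\mapsto00,\\
&33\mapsto42\mapsto32\mapsto14\mapsto40\mapsto04\mapsto00,\\
&44\mapsto10\mapsto01\mapsto00.
\end{align*}
The one remaining point,~$(3,1)$, is fixed. Each chain begins at a
point with no preimage, and the chains cannot merge or close up before
they reach the contracted line~$x=0$.
\end{example}

The next example shows that this behaviour is typical in a natural
family of quadratic maps.

\begin{example}
Let~$a,b,c,d\in k$ satisfy~$ad-bc\neq0$, and let
\[
T(x,y)=\bigl(x(a+by),\;x(c+dy)\bigr).
\]
This is the map~$(x,y)\mapsto(x,xy)$ followed by an invertible linear
map. It sends the line~$x=0$ to the origin, and it maps the complement
of that line injectively into the complement of~$Y=\{(bt,dt)\colon
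t\in k\}$. By Lemma~\ref{injective},~$Y$ is geometrically nilpotent.

If~$x$ and~$y$ are non-constant polynomials in~$t$, then so are both
coordinates of~$T(x,y)$. Hence~$Y$ is not nilpotent when~$bd\neq0$.
When~$d=0$ we have~$bc\neq0$ and~$T(bt,0)=(abt,bct)$, so~$Y$ is
nilpotent exactly when~$a=0$. When~$b=0$, the line~$Y$ is contracted at
once. Thus~$Y$ is nilpotent if and only if~$b=0$ or~$a=d=0$.
\end{example}

\begin{example}\label{oldtraps}
Borisov's map~$(x^2y,x^2y+xy^2)$ from~\cite{borisoviterations} sends
both axes to the origin, and elsewhere it adds~$1$ to~$y/x$. A point
of~$\ff_q^2$ is therefore trapped if and only if~$x=0$
or~$y/x\in\ff_p$. There are~$q+p(q-1)$ such points, so their proportion
tends to zero as~$q$ runs through the powers of~$p$.

For~$T_2$, a point~$(w,wt,wx)$ with~$wtx\neq0$ is trapped if and only
if~$x$ lies in the group generated by~$t$ (see~\eqref{trappedcriterion}
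below). If~$q$ is odd, this fails whenever~$t$ is a square in~$\ff_q$
and~$x$ is not, so at least~$(q-1)^3/4$ points are not trapped.
\end{example}

In both cases the underlying orbits are cosets in a group whose order
is determined by~$q$. For Theorem~\ref{universal} we use translations
on several elliptic curves instead. Their periods usually have only
small common factors, so the joint orbit contains a large product set.

\section{Proof of Theorem~\ref{plane}}

Let~$W=\{(x,y)\in k^2\colon x\neq0\}$. Every point outside~$W$ is sent
to the origin. If~$(x,y)\in W$ and~$T(x,y)=(u,v)$, then
\[
x=v-u\neq0,\qquad y=\frac{u}{v-u}.
\]
So~$T$ is birational and injective on~$W$, and~$T(W)$ misses the
diagonal. By Lemma~\ref{injective}, the diagonal is geometrically
nilpotent.

Write~$T^j(t,t)=(x_j,y_j)\in\mathbb Z[t]^2$. The relations
\[
x_0=y_0=t,\qquad x_{j+1}=x_jy_j,\qquad y_{j+1}=x_j(y_j+1)
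\]
show by induction that~$x_j$ and~$y_j$ are monic of degree~$2^j$. They
are therefore non-constant modulo every prime, and the diagonal is not
nilpotent.

A finite commutative ring is a product of local rings, so for the last
statement we may assume that~$R$ is local, with nilpotent maximal
ideal~$\mathfrak m$. The field~$R/\mathfrak m$ is finite, so by what
has been proved some iterate of~$(a,a)$ has both coordinates
in~$\mathfrak m$. The map
\[
T^2(x,y)=\bigl(x^2y(y+1),\;xy(xy+x+1)\bigr)
\]
has no terms of degree less than two, so it
sends~$\mathfrak m^i\times\mathfrak m^i$
into~$\mathfrak m^{2i}\times\mathfrak m^{2i}$. Hence the orbit
reaches~$(0,0)$.\qed

\section{Proof of Theorems~\ref{threespace} and~\ref{fourspace}}

The map~$T_n$ in~\eqref{definetn} is the lift, with~$e=1$ and~$d=n+4$,
of
\[
\phi(z)=(z_1,\,z_1z_2,\,\dots,\,z_{n-1}z_n),\qquad
h(z)=z_1\cdots z_n(z_n-1).
\]
The map~$\phi$ restricts to an automorphism of the torus~$G=(k^*)^n$,
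so~$T_n$ is dominant by Lemma~\ref{lift}. Let~$U=(k^*)^{n+1}$ and
define~$\pi\colon U\to G$ by~$\pi(w,u)=u/w$. Every point outside~$U$ is
sent to~$0$ by~$T_n$. By Lemma~\ref{lift}, a point of~$\pi^{-1}(z)$ is
trapped exactly when the last coordinate of some~$\phi^j(z)$ is~$1$,
that is, when
\begin{equation}\label{trappedcriterion}
\prod_{i=0}^{n-1}z_{n-i}^{\binom ji}=1\quad\mbox{for some }j\in\mathbb N_0.
\end{equation}

Let~$f$ be a non-zero polynomial over~$\mathbb Z$ of degree less
than~$n$. Write~$f_i(j)=f(j+i)$ for~$i\in\mathbb Z$,
and~$\Delta f=f_1-f$. For~$s\in k^*$ put
\[
\gamma_f(s)=\bigl(s^{\Delta^{n-1}f(0)},\dots,s^{\Delta f(0)},s^{f(0)}\bigr).
\]
The image~$C(f)$ of~$\gamma_f$ is a one-dimensional subtorus of~$G$.
Let~$Z(f)$ be the closure of~$\pi^{-1}(C(f))$ in~$\aff^{n+1}$, so
that~$Z(f)\cap U=\pi^{-1}(C(f))$. Since~$\Delta^mf(0)+\Delta^{m+1}f(0)
=\Delta^mf(1)$ and~$\Delta^nf=0$, we
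have~$\phi\circ\gamma_f=\gamma_{f_1}$, and hence
\begin{equation}\label{shift}
\phi^i(\gamma_f(s))=\gamma_{f_i}(s)\quad\mbox{for all }i\in\mathbb Z.
\end{equation}

For these surfaces, the difference between geometric nilpotence and
nilpotence is the difference between local and global solubility of an
equation.

\begin{lemma}\label{localglobal}
The surface~$Z(f)$ is geometrically nilpotent if and only if~$f$ has a
root modulo every positive integer prime to~$p$. It is nilpotent if and
only if~$f$ has a root in~$\mathbb N_0$.
\end{lemma}

\begin{proof}
By~\eqref{shift}, the last coordinate of~$\phi^j(\gamma_f(s))$
is~$s^{f(j)}$. So the points above~$\gamma_f(s)$ are trapped if and
only if the order of~$s$ divides~$f(j)$ for some~$j\in\mathbb N_0$. The
orders of elements of~$k^*$ are the positive integers prime to~$p$,
which proves the first statement.

If~$f(j)=0$ with~$j\in\mathbb N_0$, then~$T_n^{j+1}(Z(f))=\{0\}$.
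If~$f$ has no root in~$\mathbb N_0$, then for each~$m$ all but finitely
many~$s$ satisfy~$s^{f(j)}\neq1$ for~$0\le j<m$. For such~$s$ the
point~$T_n^m(1,\gamma_f(s))$ is non-zero by~\eqref{liftformula}.
\end{proof}

\begin{lemma}\label{absorb}
Let~$Y$ be geometrically nilpotent for~$T_n$. Then there is a non-zero
polynomial~$F\in k[z_1,\dots,z_n]$ with the following property. If~$f$
has no root in~$\mathbb N_0$ and~$Y$ absorbs~$Z(f)$, then~$F$ vanishes
on~$C(f_i)$ for some~$i\in\mathbb Z$.
\end{lemma}

\begin{proof}
Condition~\eqref{trappedcriterion} forces~$z_n$ to lie in the finite
group generated by~$z_1,\dots,z_{n-1}$. So the constructible
set~$\pi(Y\cap U)$ has finite fibres over the first~$n-1$ coordinates,
and therefore has dimension less than~$n$. Choose~$F\neq0$ vanishing on
it, and let~$V$ be the zero set of~$F$ in~$G$.

If~$T_n^m(P)\in U$, then~$P\in U$ and~$\pi(T_n^m(P))=\phi^m(\pi(P))$
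by~\eqref{liftformula}. Since~$U$ is open and~$\phi^m(V)$ is closed
in~$G$, it follows that
\begin{equation}\label{closure}
\overline{T_n^m(Y)}\cap U\subset\pi^{-1}(\phi^m(V)).
\end{equation}
Now suppose that~$T_n^i(Z(f))\subset\overline{T_n^m(Y)}$. As~$f$ has no
root in~$\mathbb N_0$, for all but finitely many~$s$ the
point~$T_n^i(1,\gamma_f(s))$ lies in~$U$, above~$\gamma_{f_i}(s)$.
By~\eqref{shift} and~\eqref{closure},~$\gamma_{f_{i-m}}(s)\in V$ for
these~$s$, and hence for all~$s$.
\end{proof}

\subsection{Proof of Theorem~\ref{threespace}}

Here~$n=2$, and~$Z_r=Z(f)$ for~$f(j)=p^ej+b$, where~$r=b/p^e$.
Write~$C_r=C(f)$. These curves are distinct for distinct~$r$,
and~$C(f_i)=C_{r+i}$. Lemma~\ref{localglobal} shows that~$Z_r$ is
geometrically nilpotent, and gives~(2).

Let~$Y$ be geometrically nilpotent and let~$F$ be as in
Lemma~\ref{absorb}. If~$Y$ absorbs~$Z_{1/p^e}$, then~$F$ vanishes
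on~$C_r$ for some~$r\equiv p^{-e}$ modulo~$\mathbb Z$. A non-zero
polynomial in two variables vanishes on only finitely many irreducible
curves, and the numbers~$p^{-e}$ are distinct modulo~$\mathbb Z$. This
proves~(3).

It remains to show that the list in~(1) is complete. The coordinate
planes are sent to~$0$, and they are the only irreducible surfaces that
miss~$U$. Let~$Z$ be an irreducible geometrically nilpotent surface
meeting~$U$. As in the proof of Lemma~\ref{absorb}, the
set~$\pi(Z\cap U)$ has dimension at most one.
Hence~$Z\cap U=\pi^{-1}(C)$ for an irreducible closed
curve~$C\subset G$. Writing~$(t,x)$ for the coordinates
on~$G$,~\eqref{trappedcriterion} gives
\begin{equation}\label{support}
x\in\langle t\rangle\quad\mbox{for all }(t,x)\in C.
\end{equation}
In particular~$t$ is not constant on~$C$. We now apply the Kummer
theory argument familiar from the support problem
(see~\cite{corrales}).

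Suppose that the divisors of~$t$ and~$x$, on the smooth projective
model of~$C$, are linearly independent over~$\mathbb Q$. They remain
independent modulo some prime~$\ell\neq p$. Choose~$q\equiv1$
modulo~$\ell$ such that~$C$ is defined over~$\ff_q$, and
choose~$c\in\ff_q^*$ that is not an~$\ell$th power. The functions~$t$
and~$x$ are independent modulo~$\ell$th powers in~$k(C)^*$, so the
\'etale cover of~$C$ given by
\[
t=\alpha^{\ell},\qquad x=c\beta^{\ell}
\]
is geometrically irreducible. By Weil's bound it has a point
over~$\ff_{q^m}$ for all large~$m$. Take~$m$ prime to~$\ell$, so
that~$c$ is not an~$\ell$th power in~$\ff_{q^m}$. We obtain a point
of~$C(\ff_{q^m})$ at which~$t$ is an~$\ell$th power and~$x$ is not,
contradicting~\eqref{support}.

The divisors are therefore dependent, so~$x^at^{-b}$ is constant on~$C$
for some coprime integers~$a>0$ and~$b$. Thus
\[
C=\{(s^a,c's^b)\colon s\in k^*\}
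\]
for some~$c'\in k^*$. Taking~$s=1$ in~\eqref{support} gives~$c'=1$. If
a prime~$\ell\neq p$ divided~$a$, then an element~$s$ of order~$\ell$
would give a point~$(1,s^b)\in C$ with~$s^b\neq1$, again
contradicting~\eqref{support}. So~$a$ is a power of~$p$,
and~$Z=Z_{b/a}$.\qed

\subsection{Proof of Theorem~\ref{fourspace}}

Here~$n=3$. Put~$B=A+1$ and
\[
f(j)=(Aj+1)(Bj+1).
\]
Then~$f(0)=1$,~$\Delta f(0)=A^2+3A+1$ and~$\Delta^2f(0)=2AB$,
so~$X_A=Z(f)$. Such products are classical examples of polynomials with
a root modulo every integer. Indeed, every prime power is coprime to at
least one of~$A$ and~$B$, so~$f$ has a root modulo that prime power,
and the Chinese remainder theorem applies. As~$f$ has no root
in~$\mathbb N_0$, Lemma~\ref{localglobal} shows that~$X_A$ is
geometrically nilpotent and not nilpotent.

Let~$Y$ be geometrically nilpotent and let~$F$ be as in
Lemma~\ref{absorb}. If~$F$ vanishes on~$C(g)$,
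where~$g(j)=c_2j^2+c_1j+c_0$, then two different monomials of~$F$
become the same power of~$s$ on substituting~$\gamma_g(s)$. The
exponents in~$\gamma_g$ are~$2c_2$,~$c_1+c_2$ and~$c_0$. It follows
that~$\lambda(g)=0$ for some linear form
\[
\lambda(g)=\alpha c_0+\beta c_1+\delta c_2,\qquad
(\alpha,\beta,\delta)\in\mathbb Z^3\setminus\{0\},
\]
in a finite set that depends only on~$F$. So it is enough to show that,
for fixed~$\lambda$ and all large~$A$, we have~$\lambda(f_i)\neq0$ for
every~$i\in\mathbb Z$.

Expanding~$f(j+i)$ gives
\begin{equation}\label{lambda}
\lambda(f_i)=AB\,H(i)+(A+B)(\alpha i+\beta)+\alpha,
\end{equation}
where~$H(i)=\alpha i^2+2\beta i+\delta$. There is an~$\eta>0$,
depending only on~$\lambda$, such that
\[
\vert H(i)\vert\ge\eta\,(\vert\alpha i+\beta\vert+\vert\alpha\vert+1)
\quad\mbox{whenever }H(i)\neq0.
\]
This holds because~$\vert H(i)\vert\ge1$, and either the bracket is
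constant (if~$\alpha=0$) or it grows linearly while~$H$ grows
quadratically. Hence~\eqref{lambda} is non-zero for all such~$i$
once~$\eta AB>A+B$.

If~$H(i)=0$ and~$A+B>\vert\alpha\vert$, then~\eqref{lambda} can vanish
only when~$\alpha i+\beta=0$ and~$\alpha=0$. This would
give~$\beta=0$ and~$\delta=H(i)=0$, which is excluded.\qed

\section{Proof of Theorem~\ref{universal}}

The idea of using elliptic curves to obtain groups of varying order is
borrowed from Lenstra's factoring method~\cite{lenstra}. We need the
following facts about elliptic curves~$E$ over~$\ff_q$. In this section
implied constants may depend on a small~$\varepsilon>0$.
\begin{enumerate}
\item[(E1)] The number~$n=\vert E(\ff_q)\vert$
satisfies~$\vert n-q-1\vert\le2\sqrt q$. In particular~$n\le3q$,
and~$n\ge q/4$ if~$q\ge4$.
\item[(E2)] $E(\ff_q)\cong\mathbb Z/c\mathbb Z\times\mathbb Z/e\mathbb Z$,
where~$c$ divides both~$e$ and~$q-1$.
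\item[(E3)] For each~$n$, the number of~$\ff_q$-isomorphism classes of
elliptic curves with~$n$ points is~$\bigo(q^{1/2+\varepsilon})$.
\end{enumerate}
The first is Hasse's theorem and the second comes from the Weil
pairing; see~\cite[Ch.~III and~V]{silverman}. For~(E3),
Schoof~\cite[Th.~4.6]{schoof} shows that the number of classes is
either~$\bigo(\sqrt q)$ or the Kronecker class number of a negative
discriminant of absolute value at most~$4q$. Such class numbers
are~$\bigo(q^{1/2+\varepsilon})$ by~\cite[Sec.~1]{lenstra}. We also use
the fact that a positive integer~$m$ has~$\bigo(m^{\varepsilon})$
divisors.

For~$z=(a_1,a_2,a_3,x,y)\in\aff^5$ with~$x\neq0$, there is a
unique~$a_4$ for which the curve
\begin{equation}\label{weierstrass}
E_z\colon\quad Y^2+a_1XY+a_3Y=X^3+a_2X^2+a_4X
\end{equation}
passes through~$Q_z=(x,y)$. It also passes through~$P_z=(0,0)$.
Call~$z$ \emph{regular} if~$x\neq0$ and~$E_z$ is non-singular.
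Define~$\psi(z)=(a_1,a_2,a_3,x',y')$ by
\[
x'=\frac{y^2}{x^2}+a_1\frac yx-a_2-x,\qquad
y'=-\left(\frac yx+a_1\right)x'-a_3.
\]
If~$z$ is regular, then the addition law~\cite[III.2.3]{silverman}
gives~$(x',y')=Q_z+P_z$ on~$E_z$. If also~$x'\neq0$, then~$\psi(z)$ is
regular and
\begin{equation}\label{translation}
E_{\psi(z)}=E_z,\qquad Q_{\psi(z)}=Q_z+P_z.
\end{equation}
Every elliptic curve over~$k$ has an equation of the
form~\eqref{weierstrass}, so the regular points with~$x'\neq0$ form a
non-empty open subset of~$\aff^5$. By~\eqref{translation},~$\psi$ is
injective on this set, and so it is dominant modulo every prime.

For the same reason, the discriminant of~\eqref{weierstrass} is a
polynomial in~$a_1,\dots,a_4$ that is non-zero modulo every prime. It
has~$\bigo(q^3)$ zeros in~$\ff_q^4$, and each of the corresponding
curves has at most~$2q$ affine points. Thus all but~$\bigo(q^4)$ points
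of~$\ff_q^5$ are regular.

\begin{lemma}\label{largeorder}
Let~$q\ge4$, and let~$M\le27q^4$ be a positive multiple of~$q-1$. The
number of regular~$z\in\ff_q^5$ for which~$MP_z$ has order less
than~$q^{7/9}/4$ is~$\bigo(q^{5-1/10})$, uniformly in~$M$.
\end{lemma}

\begin{proof}
Fix an elliptic curve~$E$ over~$\ff_q$ and a point~$P\in E(\ff_q)$. Any
two equations~\eqref{weierstrass} for~$E$ in which~$P$ is the
point~$(0,0)$ are related by a substitution
\[
(X,Y)\mapsto(u^2X,\,u^3Y+su^2X),\qquad u\in\ff_q^*,\ s\in\ff_q,
\]
by~\cite[III.3.1]{silverman}. So there are at most~$q^2$ such
equations, and at most~$3q^3$ regular~$z$ have~$(E_z,P_z)$ isomorphic
to~$(E,P)$. Letting~$E$ run through representatives of the isomorphism
classes, it therefore suffices to show that~$MP$ has order at
least~$q^{7/9}/4$ for all but~$\bigo(q^{2-1/10})$ pairs~$(E,P)$.

Put~$D=q^{1/9}$ and~$n=\vert E(\ff_q)\vert$. We first discard the pairs
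with~$\gcd(n,M^2)>D$. The integer~$M^2$ has~$\bigo(q^{\varepsilon})$
divisors, and each divisor larger than~$D$ has at most~$4\sqrt q/D+1$
multiples in the interval allowed by~(E1). So there
are~$\bigo(q^{1/2+\varepsilon}/D)$ possible values of~$n$. By~(E3)
and~(E1), the number of pairs discarded
is~$\bigo(q^{2+2\varepsilon}/D)$.

Now assume that~$\gcd(n,M^2)\le D$, and take~$c,e$ as in~(E2).
Since~$c$ divides~$M$, the group~$ME(\ff_q)$ is cyclic of order
\[
n'=\frac{e}{\gcd(e,M)}=\frac{n}{c\gcd(e,M)}.
\]
The last denominator divides both~$n$ and~$M^2$, so~$n'\ge n/D$. As~$P$
varies,~$MP$ takes each value in this cyclic group equally often. The
proportion of~$P$ for which~$MP$ generates a subgroup of index larger
than~$D$ is therefore at most
\[
\sum_{g\vert n',\ g>D}\frac1g=\bigo(q^{\varepsilon}/D).
\]
There are~$\bigo(q^{2+\varepsilon})$ pairs altogether, by~(E1)
and~(E3), so this accounts for a
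further~$\bigo(q^{2+2\varepsilon}/D)$ pairs. For all the others,~$MP$
has order at least~$n/D^2\ge q^{7/9}/4$. Taking~$\varepsilon=1/180$
completes the proof.
\end{proof}

The next lemma is due to S\'ark\"ozy~\cite{sarkozy} for prime fields,
and to Gyarmati and S\'ark\"ozy~\cite{gyarmati} in general. We include
the short proof.

\begin{lemma}\label{sumproduct}
Let~$A_1,\dots,A_4\subset\ff_q$ and
put~$L=\vert A_1\vert\vert A_2\vert\vert A_3\vert\vert A_4\vert$.
If~$L>q^3$, then~$x_1+x_2=x_3x_4$ has a solution with~$x_i\in A_i$ for
each~$i$.
\end{lemma}

\begin{proof}
For an additive character~$\chi$ of~$\ff_q$,
write~$S_i(\chi)=\sum_{x\in A_i}\chi(x)$. The number of solutions is
\[
\frac Lq+\frac1q\sum_{\chi\neq1}S_1(\chi)S_2(\chi)
\sum_{x_3\in A_3,\,x_4\in A_4}\chi(-x_3x_4).
\]
By Cauchy--Schwarz and orthogonality, the inner sum has modulus at
most~$(q\vert A_3\vert\vert A_4\vert)^{1/2}$, and
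\[
\sum_{\chi}\vert S_1(\chi)S_2(\chi)\vert
\le q(\vert A_1\vert\vert A_2\vert)^{1/2}.
\]
So there are at least~$L/q-(qL)^{1/2}>0$ solutions.
\end{proof}

We can now construct the map. Write a point of~$\aff^{20}$
as~$\mathbf z=(z_1,\dots,z_4)$ with~$z_i\in\aff^5$, let~$x_i$ be
the~$x$-coordinate of~$z_i$, and set
\[
\phi=\psi\times\psi\times\psi\times\psi,\qquad
h=x_1x_2x_3x_4\,(x_1+x_2-x_3x_4).
\]
Say that~$\mathbf z$ \emph{survives} if its orbit under~$\phi$ never
reaches~$h=0$. We claim that
\begin{equation}\label{survivors}
\left\vert\{\mathbf z\in\ff_q^{20}\colon\mathbf z\mbox{ survives}\}\right\vert
=\bigo(q^{20-1/10}).
\end{equation}
By enlarging the implied constant, we may assume that~$q$ is large.

Outside a set of size~$\bigo(q^{19})$, all four~$z_i$ are regular.
Write~$E_i,P_i,Q_i$ for the associated curves and points, and put
\[
M_i=(q-1)\prod_{l\neq i}\vert E_l(\ff_q)\vert\le27q^4.
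\]
The number~$M_i$ does not depend on~$z_i$. We may therefore apply
Lemma~\ref{largeorder} to~$z_i$ with the other three components fixed.
It follows that, after excluding~$\bigo(q^{20-1/10})$ points, each of
the four points~$M_iP_i$ has order at least~$q^{7/9}/4$.

Suppose that one of the remaining points~$\mathbf z$ survives.
By~\eqref{translation} and induction, for every~$j\in\mathbb N_0$ the
point~$Q_i+jP_i$ is affine, and its~$x$-coordinate is the value
of~$x_i$ at~$\phi^j(\mathbf z)$. At most two points of~$E_i$ share
an~$x$-coordinate, so the sets
\[
A_i=\{x(Q_i+bM_iP_i)\colon b\in\mathbb N_0\}
\]
have at least~$q^{7/9}/8$ elements. This exceeds~$q^{3/4}$ for
large~$q$. By Lemma~\ref{sumproduct} there
are~$b_1,\dots,b_4\in\mathbb N_0$ such that the
numbers~$\xi_i=x(Q_i+b_iM_iP_i)$ satisfy~$\xi_1+\xi_2=\xi_3\xi_4$. Put
\[
j=b_1M_1+b_2M_2+b_3M_3+b_4M_4.
\]
Since~$M_lP_i$ is the identity of~$E_i$ for~$l\neq i$, we
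have~$jP_i=b_iM_iP_i$ for each~$i$. Thus~$h(\phi^j(\mathbf z))=0$, a
contradiction. This proves~\eqref{survivors}.

Finally, let~$T$ be a lift of the product of~$r$ copies of~$\phi$, with
respect to the polynomial~$h(\mathbf z_1)\cdots h(\mathbf z_r)$. By
Lemma~\ref{lift}, it is a polynomial map of~$\aff^{20r+1}$
over~$\mathbb Z$ that fixes~$0$ and is dominant modulo every prime. A
point that is not trapped has the
form~$(w,w\mathbf z_1,\dots,w\mathbf z_r)$, where~$w\neq0$ and
every~$\mathbf z_i$ survives. By~\eqref{survivors}, the number of such
points over~$\ff_q$ is at most
\[
q\,\bigl(Cq^{20-1/10}\bigr)^r=C^r\,q^{N-r/10}
\]
for an absolute constant~$C$.\qed

\end{document}
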